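\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MS}{\operatorname{SS}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
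\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{Projective varieties with equivalent derived categories of $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Orlov predicts that a smooth projective variety is determined by its derived category of coherent $\cD$-modules. We give counterexamples in every dimension at least three. For equivalences defined by constructible kernels, we also show that the Hodge numbers are preserved and that three is the smallest dimension of a counterexample.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective variety over $\C$, and let $D^b(\cD_X)$ be the bounded derived category of coherent modules over its sheaf of algebraic differential operators. A smooth projective variety $Y$ will be called a \emph{$\cD$-module partner} of $X$ if $D^b(\cD_X)$ and $D^b(\cD_Y)$ are equivalent by a $\C$-linear exact functor.

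The derived category of coherent sheaves determines $X$ when $K_X$ or $-K_X$ is ample (\cite{BO01}), but it does not distinguish an abelian variety from its dual. The category $D^b(\cD_X)$ has been expected to be more rigid. A conjecture attributed to Orlov (see \cite{Fa09}) states that every $\cD$-module partner of $X$ is isomorphic to $X$. Arinkin and Favero confirm it for pairs of abelian varieties (ibid.).

We show that the conjecture is false, even for toric threefolds, and that assuming both varieties to be Fano does not repair it.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item
Let $n\ge 3$. The blow-up of $\PP^n$ along a linear subspace of codimension two and the projective bundle
\[
\PP(\cO_{\PP^1}\oplus \cO_{\PP^1}(1)^{\oplus n-1})
\]
are non-isomorphic $\cD$-module partners.
\item
Over every smooth projective variety of positive dimension, there are two $\PP^2$-bundles whose total spaces are non-isomorphic $\cD$-module partners.
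\item
For every $N$, there are $N$ pairwise non-isomorphic Fano varieties which are $\cD$-module partners of one another.
\end{enumerate}
\end{theorem}

The equivalences are Radon transforms along the fibers of Grassmann bundles. The transform itself is classical. It goes back to the intertwining functors of Beilinson and Bernstein \cite{BB83} and to Brylinski \cite{Br86}. Marastoni \cite{Mar98} proves that it is invertible for a pair of dual Grassmannians, and equivalences of this kind also arise from categorical $\mathfrak{sl}_2$-actions (see \cite{CDK21}). Our observation is that it applies in families and then contradicts the conjecture: dual Grassmannians are isomorphic, whereas dual Grassmann bundles need not be.

The kernels of these equivalences and of their inverses are regular holonomic, that is, they correspond to constructible complexes. Varieties related by such kernels will be called \emph{constructible partners} (Definition \ref{def:partner}). The second result describes what remains of the conjecture for them.

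\begin{theorem}[=Corollary \ref{cor:hodge}, Propositions \ref{prop:nonuniruled} and \ref{prop:surface}]\label{thm:main2}
Let $X$ and $Y$ be constructible partners. Then they are stably birational and have the same Hodge numbers. If $\dim X\le 2$, or if $X$ is not uniruled, then $X\cong Y$.
\end{theorem}

The proof of Theorem \ref{thm:main2} uses constructibility in an essential way. In particular, we do not decide whether the conjecture holds in dimension at most two for arbitrary equivalences.

In \S\ref{sec:kernels}, we recall how constructible kernels act on $\cD$-modules, and list the facts on microsupports which are needed later. In \S\ref{sec:radon}, we prove the invertibility of the Radon transform for Grassmann bundles.

In \S\ref{sec:cotangent}, we show that an invertible constructible kernel yields a birational symplectic correspondence between the cotangent bundles, and deduce Theorem \ref{thm:main2}.

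In \S\ref{sec:examples}, we determine which partial flag varieties are constructible partners, and then prove Theorem \ref{thm:main}.

\paragraph{Notation and conventions}
Varieties are irreducible and defined over $\C$. The symbol $D^b_c(X)$ stands for the derived category of algebraically constructible complexes of $\C$-vector spaces in the classical topology. For a closed subvariety $Z$, we write $\C_Z$ for the constant sheaf on $Z$ extended by zero. The diagonal of $X\times X$ is $\Delta_X$, and $p_{ij}$ denotes a projection from a triple product.

For a vector bundle $V$ of rank $r$, the Grassmann bundle $\Gr(a,V)$ parametrizes $a$-dimensional subspaces of the fibers. We put $\PP(V):=\Gr(r-1,V)$, so that $\PP(V^\vee)\cong\Gr(1,V)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructible kernels}\label{sec:kernels}

\subsection{Kernels and $\cD$-modules}
Let $X,Y,Z$ be smooth projective varieties. The convolution of $F\in D^b_c(X\times Y)$ and $G\in D^b_c(Y\times Z)$ is
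\begin{equation}\label{eqn:conv}
F\star G:=Rp_{13!}(p_{12}^{-1}F\otimes p_{23}^{-1}G)\in D^b_c(X\times Z).
\end{equation}
It is associative, and the sheaves $\C_{\Delta}$ are units.

\begin{definition}\label{def:partner}
A complex $F\in D^b_c(X\times Y)$ is \emph{invertible} if there is $G\in D^b_c(Y\times X)$ with $F\star G\cong\C_{\Delta_X}$ and $G\star F\cong \C_{\Delta_Y}$. If an invertible $F$ exists, we say that $X$ and $Y$ are \emph{constructible partners}.
\end{definition}

This is an equivalence relation. The transpose of an invertible complex is invertible, because transposition reverses the order of convolution.

\begin{lemma}\label{lem:RH}
Constructible partners are $\cD$-module partners.
\end{lemma}

\begin{proof}
Let $D(\cD_X)$ be the unbounded derived category of quasi-coherent $\cD_X$-modules. These categories carry functors $f_*$, $f^!$ and $\otimes^!$ satisfying base change and the projection formula, and the compact objects of $D(\cD_X)$ form the subcategory $D^b(\cD_X)$ (see \cite[\S 5]{DG13}). Thus an object $\cK\in D(\cD_{X\times Y})$ defines a functor
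\[
\Phi^{\cK}\colon D(\cD_X)\to D(\cD_Y)\qquad \cM\mapsto p_{Y*}(p_X^!\cM\otimes^!\cK).
\]
The composite $\Phi^{\cK'}\circ\Phi^{\cK}$ has kernel $p_{13*}(p_{12}^!\cK\otimes^!p_{23}^!\cK')$. The kernel of the identity is the direct image of the unit for $\otimes^!$ under the diagonal.

By the Riemann--Hilbert correspondence (\cite[Ch.~7]{HTT08}), the de Rham functor followed by Verdier duality is an anti-equivalence from regular holonomic complexes to constructible complexes. It turns $f_*$, $f^!$, $\otimes^!$ into $Rf_!$, $f^{-1}$, $\otimes$. Hence it turns the composition of kernels into \eqref{eqn:conv}, and the kernel of the identity into $\C_\Delta$. The regular holonomic kernels corresponding to $F$ and $G$ therefore define mutually inverse equivalences between $D(\cD_X)$ and $D(\cD_Y)$. An equivalence preserves compact objects, and the result follows.
\end{proof}

\subsection{Microsupports and vanishing cycles}\label{subsec:SS}
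Let $M$ be a smooth variety and $H\in D^b_c(M)$. The microsupport $\MS(H)\subset T^*M$ is a finite union of conormal varieties of closed subvarieties. It is the union of the characteristic varieties of the $\cD$-modules corresponding to the perverse cohomology sheaves of $H$.

For a holomorphic function $g$ on an open subset $T\subset M$, let $i\colon g^{-1}(0)\to T$ be the inclusion, and let $\pi\colon \tilde T\to T$ be the pull-back by $g$ of $\exp\colon \C\to\C$. The complex of vanishing cycles $\phi_gH$ is the cone of
\begin{equation}\label{eqn:phi}
i^{-1}H\to i^{-1}R\pi_*\pi^{-1}H.
\end{equation}
We use the following known results.

\begin{theorem}\label{thm:SS}
\begin{enumerate}
\item
\textup{(Massey \cite{Mas01})} Suppose that $g(z)=0$. Then $z\in\Supp\phi_gH$ if and only if $dg(z)\in\MS(H)$.
\item
\textup{(\cite[Ch.~4]{Ka03})} We have $\MS(H\boxtimes H')=\MS(H)\times\MS(H')$. If $N\subset M$ is a smooth closed subvariety and $\MS(H)$ contains no non-zero conormal vector of $N$, then $\MS(H|_N)$ is equal to the image of $\MS(H)\cap T^*M|_N$ in $T^*N$.
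\item
\textup{(\cite[Chs.~V, VIII]{KS90})} Let $p\colon M\to M'$ be a proper morphism of smooth varieties. Every covector in $\MS(Rp_*H)$ pulls back, at some point of the fiber, to a covector in $\MS(H)$. Moreover $\phi_gRp_*H\cong Rp_*\phi_{g\circ p}H$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Radon transform for Grassmann bundles}\label{sec:radon}
When $B$ is a point, the next statement is the Grassmann duality of \cite{Mar98}. We include a proof of the relative form.

\begin{proposition}\label{prop:radon}
Let $V$ be a vector bundle of rank $a+b$ on a smooth projective variety $B$, where $a,b\ge1$. Then $X:=\Gr(a,V)$ and $Y:=\Gr(b,V)$ are constructible partners.
\end{proposition}

\begin{proof}
Let $j\colon U\to X\times_BY$ be the open subset of pairs $(A,W)$ with $A\cap W=0$. Put
\[
F:=j_!\C,\qquad G:=Rj_*\C,
\]
and regard them as complexes on $X\times Y$ and $Y\times X$ respectively. It is enough to prove
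\begin{equation}\label{eqn:FG}
F\star G\cong \C_{\Delta_X}[-2ab].
\end{equation}
Indeed, if we exchange $a$ and $b$ in \eqref{eqn:FG} and transpose, we get $G\star F\cong\C_{\Delta_Y}[-2ab]$, so that $G[2ab]$ is inverse to $F$.

By proper base change, the restriction of $F\star G$ to $\Delta_X$ is
\[
Rp_{X!}(j_!\C\otimes Rj_*\C)\cong R(p_X\circ j)_!\C\cong \C_X[-2ab],
\]
since $U\to X$ is a bundle of affine spaces of dimension $ab$. It remains to see that $F\star G$ vanishes off the diagonal. This complex is supported on $X\times_BX$, and over an open subset of $B$ on which $V$ is trivial, it is pulled back from one fiber. So we may assume that $B$ is a point.

Let $u\colon T\to X\times Y\times X$ be the open subset of triples $(A,W,A')$ with $W\cap A'=0$, and put $\tilde F:=p_{12}^{-1}F$. By smooth base change, $p_{23}^{-1}G\cong Ru_*\C$. The pair $(X\times Y\times X,T)$ is locally trivial over $X\times Y$ via $p_{12}$, and $\tilde F$ comes from the base. The K\"unneth formula gives $\tilde F\otimes Ru_*\C\cong Ru_*u^{-1}\tilde F$, and hence
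\begin{equation}\label{eqn:push}
F\star G\cong R(p_{13}\circ u)_*u^{-1}\tilde F.
\end{equation}

For $A\in X$, let $j_A\colon U_A\to Y$ be the open set of complements of $A$. Fix $A\ne A'$. The pair $(X\times Y,U)$ is also locally trivial over $X$, so the $!$-restriction of $\tilde F$ to $\{A\}\times Y\times\{A'\}$ is $j_{A!}\C[-4ab]$. Since $!$-restriction commutes with direct images, \eqref{eqn:push} shows that the costalk of $F\star G$ at $(A,A')$ is, up to a shift,
\begin{equation}\label{eqn:costalk}
R\Gamma(U_{A'},j_{A!}\C)\cong R\Gamma(U_{A'},\,U_{A'}\setminus U_A;\,\C).
\end{equation}

Choose a complement $W_0$ of $A'$ which contains a complement of $A\cap A'$ in $A$. Then
\[
A=(A\cap A')\oplus(A\cap W_0),\qquad A\cap W_0\ne0.
\]
Let $\G_m$ act on $V$ with weight $1$ on $A'$ and weight $0$ on $W_0$. This action preserves $A$, and it induces scalar multiplication on $U_{A'}=\Hom(W_0,A')$. Thus $U_{A'}\setminus U_A$ is a closed cone containing the origin $W_0$. Both it and $U_{A'}$ are contractible, so the relative cohomology \eqref{eqn:costalk} is zero. Therefore the Verdier dual of $F\star G$ vanishes off the diagonal, and so does $F\star G$.
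\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cotangent bundles of constructible partners}\label{sec:cotangent}
Throughout this section, $F\in D^b_c(X\times Y)$ is invertible with inverse $G$, and we put
\[
\Lambda:=\MS(F)\subset T^*X\times T^*Y,\qquad \Lambda':=\MS(G)\subset T^*Y\times T^*X.
\]
Locally, a contact transformation can be quantized to a microlocally invertible kernel (\cite[Ch.~VII]{KS90}). Proposition \ref{prop:graph} below is a global statement in the opposite direction.

\subsection{The microsupport of an invertible kernel}

\begin{lemma}\label{lem:nonchar}
If $(\alpha,\beta)\in\Lambda$, then $\alpha$ lies in the zero section if and only if $\beta$ does. Consequently, for Hermitian metrics on $X$ and $Y$, there is a constant $c>0$ such that
\begin{equation}\label{eqn:bound}
c^{-1}|\alpha|\le|\beta|\le c|\alpha|\qquad\text{for all }(\alpha,\beta)\in\Lambda,
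\end{equation}
and both projections from $\Lambda$ are proper. The same holds for $\Lambda'$.
\end{lemma}

\begin{proof}
For a complex manifold $T$, formula \eqref{eqn:conv} defines a functor $H\mapsto H\star F$ from the bounded below derived category of sheaves on $T\times X$ to that on $T\times Y$. It is an equivalence, with inverse $H\mapsto H\star G$. These equivalences commute with inverse images under maps $T'\to T$, by proper base change. Being equivalences, they also commute with the right adjoint functors and with the units of adjunction. In view of \eqref{eqn:phi}, they commute with vanishing cycles along any submersion $g\colon T\to\C$.

Let $\alpha\in T_x^*X$ be non-zero. Take a submersion $g$ on a neighborhood $T$ of $x$ with $g(x)=0$ and $dg(x)=\alpha$, and put $H:=\C_{\Delta_X}|_{T\times X}$. Then $\phi_{g\circ p_T}H=0$ and $H\star F\cong F|_{T\times Y}$. Hence $\phi_{g\circ p_T}F=0$, and Theorem \ref{thm:SS} (i) shows that $(\alpha,0_y)\notin\Lambda$ for every $y\in Y$. The converse follows by transposing $F$.

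Since $\Lambda$ is closed and conic, its subset defined by $|\alpha|+|\beta|=1$ is compact, and neither norm vanishes there. This gives \eqref{eqn:bound}, and hence the properness.
\end{proof}

\begin{proposition}\label{prop:graph}
We have $\dim X=\dim Y$. There is an irreducible component $\Gamma$ of $\Lambda$ such that both projections
\[
T^*X\longleftarrow\Gamma\longrightarrow T^*Y
\]
are proper and birational.
\end{proposition}

\begin{proof}
The complex $H:=p_{12}^{-1}F\otimes p_{23}^{-1}G$ is the restriction of $F\boxtimes G$ to $X\times\Delta_Y\times X$. By Lemma \ref{lem:nonchar} we may apply Theorem \ref{thm:SS} (ii). Thus $\MS(H)$ consists of the triples $(\alpha,\beta+\beta',\alpha')$ with $(\alpha,\beta)\in\Lambda$ and $(\beta',\alpha')\in\Lambda'$, where $\beta$ and $\beta'$ have the same base point. Define
\[
Z:=\{(\alpha,\beta,\alpha')\mid(\alpha,\beta)\in\Lambda,\ (-\beta,\alpha')\in\Lambda'\}.
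\]
Since $Rp_{13*}H\cong\C_{\Delta_X}$, Theorem \ref{thm:SS} (iii) shows that the image of $Z$ in $T^*(X\times X)$ contains the conormal bundle of $\Delta_X$. So $\Lambda$ and $\Lambda'$ surject onto $T^*X$. Using $G\star F$, we see that they also surject onto $T^*Y$. As $\dim\Lambda=\dim X+\dim Y$, we get $\dim X=\dim Y$.

On the smooth locus of the Lagrangian $\Lambda$, the pull-backs of the symplectic forms of $T^*X$ and $T^*Y$ differ by a sign. Hence one projection is \'etale at a smooth point if and only if the other is. In particular, a component dominates $T^*X$ if and only if it dominates $T^*Y$, and the points of $\Lambda$ over a general point of one factor map to general points of the other. The same applies to $\Lambda'$.

\begin{claim}\label{cla:inverse}
If $(\alpha,\beta,\alpha')\in Z$ and $\alpha\in T^*X$ is general, then $\alpha'=-\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:inverse}]
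By properness and the previous paragraph, $Z$ is a finite unramified covering over a small neighborhood of $\alpha$. The images $L_1,\dots,L_s$ of its sheets in $T^*(X\times X)$ are graphs of maps which reverse the symplectic form. Thus they are Lagrangian submanifolds.

Let $z\in X\times X$ be the base point of $(\alpha,\alpha')$. Choose a holomorphic function $g$ near $z$ with $g(z)=0$ and $dg(z)=(\alpha,\alpha')$, and with general Hessian. As the Hessian varies, the tangent space to the graph of $dg$ runs over a dense open subset of the Lagrangian Grassmannian. So the graph of $dg$ is transversal at $(\alpha,\alpha')$ to every $L_i$ through this point. After shrinking the domain of $g$, it meets the image of $Z$ nowhere else.

By Theorem \ref{thm:SS} (i), the support of $\phi_{g\circ p_{13}}H$ consists of the base points of those elements of $Z$ which lie over $(\alpha,\alpha')$. This set is finite and non-empty. By Theorem \ref{thm:SS} (iii), the stalk of $\phi_g\C_{\Delta_X}$ at $z$ is the direct sum of the stalks at these points, so it is non-zero. Hence $(\alpha,\alpha')$ is conormal to $\Delta_X$.
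\end{proof}

Let $\beta\in T^*Y$ be general, and choose $\alpha'$ with $(-\beta,\alpha')\in\Lambda'$. Every $\alpha$ with $(\alpha,\beta)\in\Lambda$ is general, and so equals $-\alpha'$ by Claim \ref{cla:inverse}. Thus exactly one component $\Gamma$ of $\Lambda$ dominates $T^*Y$, and it is birational onto $T^*Y$. The same argument for the transposed kernels shows that $\Gamma$ is birational onto $T^*X$.
\end{proof}

We keep the notation $\Gamma$ for the rest of the section, and put $n:=\dim X$.

\begin{corollary}\label{cor:hodge}
Constructible partners are stably birational and have the same Hodge numbers.
\end{corollary}

\begin{proof}
The first assertion holds because $T^*X$ and $T^*Y$ are birational. Let $\tilde\Gamma\to\Gamma$ be a resolution. The symplectic volume forms of $T^*X$ and $T^*Y$ have the same pull-back to $\tilde\Gamma$ up to sign. So the proper birational morphisms $\tilde\Gamma\to T^*X$ and $\tilde\Gamma\to T^*Y$ have the same relative canonical divisor. By Kontsevich's change of variables formula in motivic integration (see \cite{DL99}), two smooth varieties related in this way have the same Hodge--Deligne polynomial $E$. Hence $(uv)^nE(X;u,v)=(uv)^nE(Y;u,v)$.
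\end{proof}

\begin{proposition}\label{prop:nonuniruled}
Let $X$ and $Y$ be constructible partners. If $X$ is a curve, or if $X$ is not uniruled, then $X\cong Y$.
\end{proposition}

\begin{proof}
The variety $\Gamma$ is the conormal variety of its image $S\subset X\times Y$, and $S$ surjects onto both factors. For general $y\in Y$, the fiber of $\Gamma$ over $y$ is birational to $T_y^*Y$ and surjects onto the fiber $S_y\subset X$. Thus $S_y$ is irreducible and unirational. If $\dim S>n$, these fibers have positive dimension, and so $X$ is uniruled. If $n=1$, then $S\ne X\times Y$, because $\Gamma$ is not the zero section. In both cases of the statement, we conclude that $\dim S=n$. The general fibers of $S$ over $X$ and over $Y$ are then single points, so $S$ is the graph of a birational map.

Take a resolution $W\to S$, with projections $p\colon W\to X$ and $q\colon W\to Y$. On a dense open subset of $W$, the differentials identify both $p^*\Omega_X$ and $q^*\Omega_Y$ with $\Omega_W$. Up to sign, the graph of the resulting isomorphism between $p^*\Omega_X$ and $q^*\Omega_Y$ is an open part of $\Gamma$. By \eqref{eqn:bound}, this isomorphism and its inverse are bounded, so they extend holomorphically over $W$. It follows that $\Ker dp=\Ker dq$ at every point of $W$. Hence $p$ and $q$ contract the same curves. The birational morphisms $S\to X$ and $S\to Y$ are therefore finite, and they are isomorphisms by Zariski's main theorem.
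\end{proof}

\subsection{Surfaces}
We need two results on threefolds.

\begin{theorem}\label{thm:threefold}
\begin{enumerate}
\item
\textup{(Kawamata \cite[\S4]{Kaw02})} A birational map between smooth projective threefolds, whose canonical bundles have isomorphic pull-backs to a common resolution, is an isomorphism or a composite of flops.
\item
\textup{(Merkulov \cite{Me97})} Let $P$ be a complex contact manifold with contact form $T_P\to\cL$, and let $C\subset P$ be a compact Legendrian submanifold with $H^1(C,\cL|_C)=0$. Then $C$ moves in a family of Legendrian submanifolds of dimension $h^0(C,\cL|_C)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:surface}
If two surfaces $X$ and $Y$ are constructible partners, then $X\cong Y$.
\end{proposition}

\begin{proof}
Remove the zero sections from $T^*X$, $T^*Y$ and $\Gamma$, and denote the quotients by $\G_m$ by $P$, $P'$ and $\bar\Gamma$. Then $P$ is a projective contact threefold. Its contact bundle $\cL$ is dual to the tautological line bundle, and $\omega_P\cong\cL^{-2}$. The same holds for $P'$.

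By Lemma \ref{lem:nonchar} and Proposition \ref{prop:graph}, we have birational morphisms $P\leftarrow\bar\Gamma\to P'$. Both tautological line bundles pull back to the tautological line bundle of the cone $\Gamma$. So Theorem \ref{thm:threefold} (i) applies to the induced map $P\dashrightarrow P'$. This map respects the contact structures, since the Liouville form vanishes on the conic Lagrangian $\Gamma$.

Suppose that it is not an isomorphism. Then $P$ contains a flopping curve $C\cong\PP^1$. From $K_P\cdot C=0$ we get $\cL|_C\cong\cO_C$. The map $T_C\cong\cO_{\PP^1}(2)\to\cL|_C$ is therefore zero, that is, $C$ is Legendrian. By Theorem \ref{thm:threefold} (ii), $C$ moves in a one-parameter family. This is impossible, because a flopping contraction contracts only finitely many curves.

Thus $P\cong P'$, and $P$ has two $\PP^1$-bundle structures $\pi\colon P\to X$ and $\pi'\colon P\to Y$ with Legendrian fibers. If they have one fiber in common, then all their fibers are numerically equivalent. In this case the two fibrations coincide and $X\cong Y$.

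Assume that they have no common fiber. Fix a fiber $\ell$ of $\pi$ and put $\Sigma:=\ell\times_YP$. This is a $\PP^1$-bundle over $\ell\cong\PP^1$, and its diagonal section is contracted by $\Sigma\to X$. A Legendrian curve which is not contracted by $\pi$ is the conormal lift of its image in $X$. So distinct fibers of $\pi'$ have distinct images in $X$. Since $\pi'(\ell)$ is a curve, it follows that $\Sigma\to X$ is surjective.

Hence $X$ is unirational, and so it is rational. Moreover $\NS(X)\otimes\mathbb{Q}$ injects into the orthogonal complement of the diagonal section in $\NS(\Sigma)\otimes\mathbb{Q}$, which has dimension one. Therefore $X\cong\PP^2$, and by symmetry $Y\cong\PP^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-isomorphic $\cD$-module partners}\label{sec:examples}

\subsection{Partial flag varieties}
Let $\mathbf a=(a_1,\dots,a_m)$ be a sequence of $m\ge2$ positive integers with sum $r$. We denote by $\Fl(\mathbf a)$ the variety of flags $0=V_0\subset\dots\subset V_m=\C^r$ with $\dim V_i/V_{i-1}=a_i$. It is a Fano variety.

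\begin{proposition}\label{prop:flag}
\begin{enumerate}
\item
$\Fl(\mathbf a)$ and $\Fl(\mathbf b)$ are constructible partners if and only if $\mathbf b$ is a permutation of $\mathbf a$.
\item
They are isomorphic if and only if $\mathbf b$ is $\mathbf a$ or its reverse.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Forgetting $V_i$ presents $\Fl(\mathbf a)$ as $\Gr(a_i,V_{i+1}/V_{i-1})$ over a smaller flag variety or a point. Exchanging $a_i$ and $a_{i+1}$ replaces it by $\Gr(a_{i+1},V_{i+1}/V_{i-1})$. Adjacent transpositions generate the symmetric group, so Proposition \ref{prop:radon} gives the ``if'' part.

For the converse, recall that
\[
\sum_i b_{2i}(\Fl(\mathbf a))\,t^i=\prod_{j=1}^r(1-t^j)^{e_j},\qquad e_j:=1-|\{i\mid a_i\ge j\}|.
\]
A power series has at most one expression of the form $\prod_{j\ge1}(1-t^j)^{e_j}$. Since $e_r=1$, the Betti numbers determine $r$, and then the numbers $e_j$ determine $\mathbf a$ up to order. Now apply Corollary \ref{cor:hodge}.

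(ii) The identity component of the automorphism group of $\Fl(\mathbf a)$ is $\PGL(r)$ (\cite{De77}). An isomorphism $\Fl(\mathbf a)\cong\Fl(\mathbf b)$ thus induces an automorphism of $\PGL(r)$ which matches the stabilizers of points. Inner automorphisms preserve the type $\mathbf a$ of a parabolic subgroup, and outer ones reverse it. Conversely, taking annihilators identifies the flag varieties of $\mathbf a$ and of its reverse.
\end{proof}

\begin{remark}
The Fano fivefolds $\Fl(1,2,1)$ and $\Fl(1,1,2)$ have anticanonical degrees $4860$ and $4500$ respectively (\cite{BH58}). So $D^b(\cD_X)$ does not determine the Chern numbers of $X$, nor its deformation class.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Let $V$ be a vector bundle of rank $r\ge2$ on a smooth projective variety $B$. By Proposition \ref{prop:radon} and Lemma \ref{lem:RH}, the varieties $\PP(V)$ and $\PP(V^\vee)$ are $\cD$-module partners. To distinguish them, we use the formula
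\begin{equation}\label{eqn:canonical}
\omega_{\PP(V)}^{-1}\cong\cO_{\PP(V)}(r)\otimes\pi^*(\omega_B\otimes\det V)^{-1},
\end{equation}
where $\pi\colon\PP(V)\to B$ is the projection.

\paragraph{(i)}
Take $B=\PP^1$ and $V=\cO^{\oplus n-1}\oplus\cO(1)$. Then $X:=\PP(V)$ is the blow-up of $\PP^n$ along $\PP^{n-2}$, and $Y:=\PP(V^\vee)\cong\PP(\cO\oplus\cO(1)^{\oplus n-1})$. By \eqref{eqn:canonical}, $\omega_X^{-1}\cong\cO_X(n)\otimes\pi^*\cO(1)$, which is ample. On the section of $Y$ given by the trivial quotient, $\omega_Y^{-1}$ has degree $3-n\le0$. Thus $X$ is Fano and $Y$ is not.

\paragraph{(ii)}
Take $V=\cO_B^{\oplus2}\oplus\cL$, where $\cL$ is a high power of an ample line bundle on $B$.

Suppose that $B$ is a curve. Every morphism from $\PP^2$ to $B$ is constant, so an isomorphism $\PP(V)\cong\PP(V^\vee)$ would preserve the fibrations. It would give $V\cong\sigma^*V^\vee\otimes\cM$ for an automorphism $\sigma$ of $B$ and a line bundle $\cM$. But the maximal destabilizing subbundle of $V$ has rank one, while that of $V^\vee$ has rank two.

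Suppose that $d:=\dim B\ge2$, and put $h(i):=h^0(B,\omega_B^{-1}\otimes\cL^{i})$. We may assume that $h(i)=0$ for $i<0$. By \eqref{eqn:canonical}, the direct image of $\omega_{\PP(V)}^{-1}$ is $\Sym^3V\otimes(\omega_B\otimes\det V)^{-1}$, and similarly for $V^\vee$. Hence
\[
h^0(\omega_{\PP(V)}^{-1})=3h(0)+2h(1)+h(2),\qquad
h^0(\omega_{\PP(V^\vee)}^{-1})=3h(0)+4h(1).
\]
The ratio $h(2)/h(1)$ tends to $2^d>2$ as $\cL$ grows. So these two numbers differ, and $\PP(V)\not\cong\PP(V^\vee)$.

\paragraph{(iii)}
Let $\mathbf a$ run over the permutations of $(1,2,\dots,m)$. By Proposition \ref{prop:flag} and Lemma \ref{lem:RH}, the varieties $\Fl(\mathbf a)$ form $m!/2$ isomorphism classes of Fano varieties, any two of which are $\cD$-module partners. It suffices to choose $m$ with $m!/2\ge N$. \qed

\begin{rem\end{document}
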